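\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[top=1.65in,bottom=1.65in,left=1.5in,right=1.5in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}

\title[Bisection and the multilayer process]{The stochastic heat equation, bisection and the Markov property of the multilayer process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lun and Warren proved that the first $n$ layers of the O'Connell--Warren extension of the stochastic heat equation form a Markov process. We give a simpler proof. A three-term Pl\"ucker relation writes the partition function of $n$ non-intersecting paths as a positive combination of two others whose end points are closer together. Repeating this step recovers the partition function from the layers, with no use of Wronskians. We also give a short proof of the continuity and strict positivity on which both arguments rest.
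\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The multilayer process of O'Connell and Warren \cite{OW16} is built from a space-time white noise $W$ on $[0,\infty)\times\R$. Its $n$th layer is given, for $t>0$ and $x,y\in\R$, by the $L^2$-convergent series
\begin{equation}\label{eq:Z}
  Z_n(t,x,y)=p_t(x-y)^n\Big(1+\sum_{k\geq1}I_k(R_k)\Big).
\end{equation}
Here $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and $I_k$ is the iterated It\^o integral
\[
  I_k(f)=\int_{0<r_1<\cdots<r_k}\int_{\R^k}f(\br,\w)\,W(\rd r_1,\rd w_1)\cdots W(\rd r_k,\rd w_k).
\]
The kernel $R_k$ is the correlation function of $n$ non-intersecting Brownian bridges $X^1\geq\cdots\geq X^n$ joining $(0,x)$ to $(t,y)$. That is, $R_k(\br,\cdot)$ is the sum of the densities of the $n^k$ random vectors $(X^{i_1}_{r_1},\ldots,X^{i_k}_{r_k})$, and it is zero unless every $r_j$ lies strictly between the starting and ending times.

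The first layer $u=Z_1$ solves the stochastic heat equation $\partial_tu=\frac12\partial_y^2u+u\dot W$ with $u(0,x,\cdot)=\delta_x$. In general $Z_n$ is the partition function of $n$ mutually avoiding polymers in a common environment. The layers are scaling limits of discrete polymer models \cite{CN17}, and at a fixed time they give rise to the KPZ line ensemble \cite{CH16,Ni21}.

Our subject is their evolution in time. Let $\sF_{s,t}$ be generated by the noise in $[s,t]\times\R$ and the null sets, and put $\sF_t=\sF_{0,t}$. Let $\fL_n=C(\R,(0,\infty))^n$, with the topology of locally uniform convergence. The following theorem was conjectured in \cite{OW16}, where the case $n=2$ was settled. It is the main result of Lun and Warren \cite{LW16}.

\begin{theorem}\label{thm:Markov}
Let $n\geq1$ and $x\in\R$. Then
\[
  \bZ_t=\big(Z_1(t,x,\cdot),\ldots,Z_n(t,x,\cdot)\big),\qquad t>0,
\]
has a version with values in $\fL_n$, and this process is Markov with respect to $(\sF_t)$.
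\end{theorem}

At time $0$ the state degenerates to deterministic delta data. Since $\sF_0$ is trivial, the Markov property at that time is automatic.

The obstacle to proving the theorem is that bridges with common end points are apart at intermediate times. As in \cite{OW16}, we therefore let the end points vary. Write $\Delta(\x)=\prod_{i<j}(x_i-x_j)$, let $D_\x$ be the diagonal matrix with entries $\x\in\R^n$, and put $|A|^2=\operatorname{tr}A^2$ for Hermitian $A$. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ80} reads
\begin{equation}\label{eq:HCIZ}
  q_t(\x,\y):=\frac{\det[p_t(x_i-y_j)]_{i,j=1}^n}{\Delta(\x)\Delta(\y)}
  =\frac{c_n}{(2\pi)^{n/2}t^{n^2/2}}\int_{U(n)}e^{-|UD_\y U^*-D_\x|^2/2t}\,\rd U,
\end{equation}
where $\rd U$ is normalised Haar measure and $1/c_n=\prod_{j=1}^{n-1}j!$. The right hand side extends $q_t$ to a positive continuous function on $\R^n\times\R^n$, symmetric in the coordinates of $\x$ and in those of $\y$. The non-intersecting bridges from $(s,\x)$ to $(t,\y)$ form the continuous process $X$ in $\{z_1\geq\cdots\geq z_n\}$ for which $(X_{r_1},\ldots,X_{r_k})$ has density
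\begin{equation}\label{eq:bridge}
  \frac{1}{q_{t-s}(\x,\y)}\prod_{j=0}^kq_{r_{j+1}-r_j}(\z^j,\z^{j+1})\prod_{j=1}^k\Delta(\z^j)^2,
\end{equation}
where $s=r_0<r_1<\cdots<r_{k+1}=t$, $\z^0=\x$ and $\z^{k+1}=\y$. Denote their correlation functions by $R_k^\theta$, where $\theta=(s,t,\x,\y)$, and set
\begin{equation}\label{eq:M}
  M_n(s,t,\x,\y)=q_{t-s}(\x,\y)\Big(1+\sum_{k\geq1}I_k(R^\theta_k)\Big).
\end{equation}
This random variable is $\sF_{s,t}$-measurable. We omit $s$ when it is zero. With $\one=(1,\ldots,1)$, the definitions give
\begin{equation}\label{eq:diag}
  M_n(t,x\one,y\one)=c_nt^{-n(n-1)/2}Z_n(t,x,y).
\end{equation}

We quote just two facts about these fields, both from the paper in which the conjecture was made. Each holds almost surely for fixed values of the parameters. The first is the Karlin--McGregor formula \cite[Section 5]{OW16}: if $\x$ and $\y$ each have distinct coordinates, then
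\begin{equation}\label{eq:KM}
  M_n(t,\x,\y)=\frac{\det[u(t,x_i,y_j)]_{i,j=1}^n}{\Delta(\x)\Delta(\y)}.
\end{equation}
The second is the flow property \cite[Corollary 6.2]{OW16}, applied to the noise after time $s$: for $0\leq s<r<t$ and $\x,\y\in\R^n$,
\begin{equation}\label{eq:flow}
  M_n(s,t,\x,\y)=\frac1{n!}\int_{\R^n}M_n(s,r,\x,\z)M_n(r,t,\z,\y)\Delta(\z)^2\,\rd\z.
\end{equation}

We also need the next theorem. For $s=0$ it is due to Lun and Warren \cite{LW20}, who obtained it by a detailed study of a stochastic integral equation for $M_n$, and it is taken as an input in \cite{LW16}. So that no part of the difficulty is left in a citation, we prove it in the Appendix by a shorter route.

\begin{theorem}\label{thm:regular}
Each $M_n$ has a version which is, almost surely, continuous and strictly positive on $\{0\leq s<t\}\times\R^n\times\R^n$.
\end{theorem}

By \eqref{eq:flow}, Theorem \ref{thm:Markov} comes down to showing that $\bZ_s$ determines the function $M_n(s,x\one,\cdot)$ of $n$ variables. This reduction is from \cite{OW16}. There, for smooth potentials, the layers are identified with Wronskians and $M_n(s,x\one,\cdot)$ is written as an integral over Gelfand--Tsetlin patterns. The proof in \cite{LW16} carries that calculus over to white noise. It defines Wronskians of non-differentiable functions, shows that all the required ones exist, and proves that certain ratios of them are differentiable. It then represents Tchebycheff systems by iterated integrals, proves a converse using minors of random matrices, and uses the resulting homeomorphism to merge the starting points. In related recent work, Dauvergne and Syed \cite{DS26} use \eqref{eq:KM}, the regularity theorem of \cite{LW20} and the Desnanot--Jacobi identity in representing the KPZ sheet through the KPZ line ensemble.

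We replace the calculus of Wronskians by one linear relation with positive coefficients. Because it involves only values of $M_{n-1}$ and $M_n$, the relation survives the merging of points by continuity alone. The underlying determinant identity is classical, and so is the idea of using it to bring columns closer together. This is how Fekete's criterion for total positivity is proved, see \cite{FP12} and \cite[Chapter 2]{Ka68}, and a special case is the refinement formula for divided differences \cite{dB05}. Our observation is that the same step, repeated indefinitely, yields the Markov property. We do not revisit the further results of \cite{LW16} on the Toda equations and on general initial conditions.

Section \ref{sec:dynamics} states the reconstruction formula. Section \ref{sec:relation} proves the linear relation, and Section \ref{sec:proof} iterates it and deduces Theorem \ref{thm:Markov}.

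\section{Description of the evolution by bisection}\label{sec:dynamics}

We use the versions given by Theorem \ref{thm:regular}, and take the version of $Z_n$ given by \eqref{eq:diag}. Fix $x\in\R$ and normalise the layers by setting
\[
  \ell_{n,t}(y)=M_n(t,x\one,y\one)=c_nt^{-n(n-1)/2}Z_n(t,x,y).
\]

Let $n\geq2$. Reorder the coordinates of $\y\in\R^n$ as $(\z,a,c)$, where $a=\min\y$, $c=\max\y$ and $\z\in\R^{n-2}$ lists the other coordinates in increasing order. Put $b=(a+c)/2$. A \emph{bisection step} replaces $\y$ by either $(\z,a,b)$ or $(\z,b,c)$. Given a symmetric function $F:\R^{n-1}\to(0,\infty)$, we define a linear operator on symmetric functions $H:\R^n\to\R$ by
\begin{equation}\label{eq:T}
  T_FH(\y)=\frac{F(\z,c)\,H(\z,a,b)+F(\z,a)\,H(\z,b,c)}{2F(\z,b)}.
\end{equation}
For a function $f$ on $\R$ write $\bar f(\y)=f(\min\y)$. For $(f_1,\ldots,f_n)\in\fL_n$ define $\Phi_1[f_1]=f_1$ and, recursively,
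\begin{equation}\label{eq:Phi}
  \Phi_n[f_1,\ldots,f_n](\y)=\lim_{m\to\infty}T_F^m\bar f_n(\y),
  \qquad F=\Phi_{n-1}[f_1,\ldots,f_{n-1}].
\end{equation}
Should the limit fail to exist in $(0,\infty)$, we assign the value $1$. Then $\Phi_n$ is positive and symmetric in $\y$. It is a Borel function on $\fL_n\times\R^n$, being built from evaluations, arithmetic operations and limits.

\begin{theorem}\label{thm:dynamics}
Almost surely, for all $n\geq1$ and $s>0$,
\begin{equation}\label{eq:recover}
  M_n(s,x\one,\cdot)=\Phi_n[\ell_{1,s},\ldots,\ell_{n,s}].
\end{equation}
Consequently, for each $0<s<t$ and $y\in\R$, almost surely
\begin{equation}\label{eq:evolve}
  \ell_{n,t}(y)=\frac1{n!}\int_{\R^n}\Phi_n[\ell_{1,s},\ldots,\ell_{n,s}](\z)\,M_n(s,t,\z,y\one)\,\Delta(\z)^2\,\rd\z.
\end{equation}
\end{theorem}

For example, when $n=2$ and $a<c$, the numbers $T_F^m\bar f(a,c)$ are dyadic Riemann approximations to $\frac{F(a)F(c)}{c-a}\int_a^cf/F^2$. In this case \eqref{eq:recover} is the integral formula of \cite{OW16}.

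\section{A three-term relation for non-smooth kernels}\label{sec:relation}

The following lemma is all the algebra we need.

\begin{lemma}\label{lem:three}
Let $n\geq2$ and $K:\R^2\to\R$. Suppose that, for $k=n-1$ and $k=n$, the ratio $\det[K(x_i,y_j)]_{i,j=1}^k/(\Delta(\x)\Delta(\y))$ extends to a continuous function $K_k$ on $\R^k\times\R^k$. Fix $x\in\R$ and put $F=K_{n-1}(x\one,\cdot)$ and $G=K_n(x\one,\cdot)$. Then for all $\z\in\R^{n-2}$ and $a,b,c\in\R$,
\begin{multline}\label{eq:three}
  (c-a)F(\z,b)\,G(\z,a,c)\\
  =(b-a)F(\z,c)\,G(\z,a,b)+(c-b)F(\z,a)\,G(\z,b,c).
\end{multline}
In particular, if $F>0$ then $T_FG=G$.
\end{lemma}

\begin{proof}
By continuity it is enough to prove \eqref{eq:three} for $F=K_{n-1}(\x',\cdot)$ and $G=K_n(\x,\cdot)$, where $\x=(\x',x_n)\in\R^n$ and $(\z,a,b,c)$ each have distinct coordinates.

Let $v_y\in\R^n$ be the column vector with entries $K(x_i,y)$, and let $e$ be the last standard basis vector. Write $[v,v']=\det(v_{z_1},\ldots,v_{z_{n-2}},v,v')$. Then
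\begin{equation}\label{eq:plucker}
  [v_a,v_b][v_c,e]-[v_a,v_c][v_b,e]+[v_b,v_c][v_a,e]=0.
\end{equation}
Indeed, if the $v_{z_i}$ are linearly dependent then every term is zero. Otherwise the left hand side is an alternating trilinear function of $v_a,v_b,v_c$ on the two-dimensional quotient of $\R^n$ by their span, and so it vanishes.

With $P(y)=\prod_i(z_i-y)$ we have
\begin{align*}
  [v_a,v_b]&=\Delta(\x)\Delta(\z)P(a)P(b)\,(a-b)\,G(\z,a,b),\\
  [v_c,e]&=\Delta(\x')\Delta(\z)P(c)\,F(\z,c),
\end{align*}
and likewise for the other brackets. Dividing \eqref{eq:plucker} by the common factor $\Delta(\x)\Delta(\x')\Delta(\z)^2P(a)P(b)P(c)$ gives \eqref{eq:three}.

For the last assertion take $b=(a+c)/2$ and divide by $(c-a)F(\z,b)$. The case $a=c$ is immediate from \eqref{eq:T}.
\end{proof}

\section{Convergence of the bisection and proof of theorems}\label{sec:proof}

We now show that a positive continuous fixed point of $T_F$ can be recovered from its values on the diagonal.

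\begin{lemma}\label{lem:bisect}
Let $F:\R^{n-1}\to(0,\infty)$ and $G:\R^n\to(0,\infty)$ be symmetric, with $G$ continuous and $T_FG=G$. Put $f(y)=G(y\one)$. Then $T_F^m\bar f\to G$ pointwise.
\end{lemma}

\begin{proof}
Call $\max\y-\min\y$ the spread of $\y$. A bisection step never enlarges the interval $[\min\y,\max\y]$. We claim that any $n-1$ consecutive steps reduce the spread to at most $2/3$ of its initial value. By an affine change of variable we may suppose that the initial interval is $[0,3]$. While the spread exceeds $2$ we have $0\leq a<1$ and $2<c\leq3$, hence $1<b<2$, and the next step moves one coordinate from outside $[1,2]$ to inside. After $n-1$ such steps at most one coordinate is outside $[1,2]$, so the spread is at most $2$. This proves the claim.

Fix $\y$ and $\varepsilon>0$. By \eqref{eq:T}, $T_F^mH(\y)$ is a linear combination, with positive coefficients independent of $H$, of the values of $H$ at the points reached from $\y$ in $m$ steps. These points lie in the cube $[\min\y,\max\y]^n$, and by the claim they approach its diagonal uniformly as $m\to\infty$. The function $\bar f/G$ is continuous and equals $1$ on the diagonal. So for large $m$ we have $|\bar f-G|\leq\varepsilon G$ at all these points, and
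\[
  |T_F^m\bar f(\y)-G(\y)|=|T_F^m(\bar f-G)(\y)|\leq\varepsilon\,T_F^mG(\y)=\varepsilon\,G(\y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynamics}]
Almost surely all the $M_n$ are positive and continuous. By continuity, their symmetry and \eqref{eq:KM} then hold for all values of the parameters at once, outside a single null set. For $n=1$, \eqref{eq:recover} is the definition of $\Phi_1$. For $n\geq2$ apply Lemma \ref{lem:three} to $K=u(s,\cdot,\cdot)$. It shows that $F=M_{n-1}(s,x\one,\cdot)$ and $G=M_n(s,x\one,\cdot)$ satisfy the hypotheses of Lemma \ref{lem:bisect}, with $f=\ell_{n,s}$. Hence \eqref{eq:recover} follows by induction on $n$. Substituting it into the flow property \eqref{eq:flow} gives \eqref{eq:evolve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Markov}]
By Theorem \ref{thm:regular} and \eqref{eq:diag}, $\bZ_t$ takes values in $\fL_n$. The Borel $\sigma$-field of $\fL_n$ is generated by evaluations at rational points, so $\bZ_t$ is $\sF_t$-measurable.

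Let $0<s<t$. Applying \eqref{eq:evolve} to the layers $1,\ldots,n$ and all rational $y$ shows that $\bZ_t$ is measurable with respect to $\sigma(\bZ_s)\vee\sF_{s,t}$. Since $\sF_{s,t}$ is independent of $\sF_s\supset\sigma(\bZ_s)$, every event $B$ in this $\sigma$-field satisfies
\[
  \mathbb{P}[B\mid\sF_s]=\mathbb{P}[B\mid\bZ_s].
\]
This is clear for the intersection of an event in $\sigma(\bZ_s)$ with one in $\sF_{s,t}$, and extends by the monotone class theorem. Taking $B\in\sigma(\bZ_t)$ gives the Markov property.
\end{proof}

\section{Appendix}\label{sec:appendix}

We prove Theorem \ref{thm:regular}, using nothing from Sections \ref{sec:dynamics}--\ref{sec:proof}. Fix $n$ and consider the normalised field
\[
  N(\theta)=1+\sum_{k\geq1}I_k(R_k^\theta),\qquad\theta=(s,t,\x,\y),
\]
so that $M_n=q_{t-s}N$. We now allow $s=t$, in which case $R_k^\theta=0$ and $N(\theta)=1$. We will show that $N$ is continuous up to $s=t$. It is then positive over short times, and the flow property extends this to all times.

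For $n=1$, continuity of $N$ up to $s=t$ is proved in \cite{AJRS22}. Formula \eqref{eq:HCIZ} is a basic tool in \cite{OW16} and \cite{LW20} too. The estimates below are short for two reasons. We average over the trace of a matrix, in the spirit of Wegner's bound on densities of eigenvalues \cite{We81}, and we do not seek the sharp H\"older exponents found in \cite{LW20}.

Fix $L\geq1$ and let $\Theta$ be the compact convex set $\{0\leq s\leq t\leq L,\ |\x|\leq L,\ |\y|\leq L\}$. Constants $C$ depend only on $n$ and $L$. Norms of kernels refer to Lebesgue measure on $\{0<r_1<\cdots<r_k\}\times\R^k$.

\begin{lemma}\label{lem:kernel}
For $k\geq1$ and $\theta,\theta'\in\Theta$,
\[
  \|R_k^\theta\|_{5/2}^{5/2}\leq\frac{C^k}{\Gamma((k+1)/4)},
  \qquad
  \|R_k^\theta-R_k^{\theta'}\|_1\leq C^k|\theta-\theta'|^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $g_h(A)=(2\pi h)^{-n^2/2}e^{-|A|^2/2h}$ be the heat kernel on the Euclidean space of $n\times n$ Hermitian matrices. Given $s=r_0<r_1<\cdots<r_{k+1}=t$, sample a unitary matrix $U$ and Hermitian matrices $A_1,\ldots,A_k$ from the probability density
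\begin{equation}\label{eq:pi}
  \pi_\theta(U,A_1,\ldots,A_k)=\frac{\prod_{j=0}^kg_{r_{j+1}-r_j}(A_{j+1}-A_j)}{\int_{U(n)}g_{t-s}(VD_\y V^*-D_\x)\,\rd V},
\end{equation}
where $A_0=D_\x$ and $A_{k+1}=UD_\y U^*$. Given $U$, the $A_j$ are the positions at times $r_j$ of a Brownian bridge from $A_0$ to $A_{k+1}$.

Write $A_j=V_jD_{\z^j}V_j^*$, with $\z^j$ the ordered spectrum. By Weyl's integration formula, $\rd A_j$ is proportional to $\Delta(\z^j)^2\,\rd\z^j\,\rd V_j$. Integrate out $U,V_k,\ldots,V_1$ in that order, using \eqref{eq:HCIZ} each time. This shows that $(\z^1,\ldots,\z^k)$ has density \eqref{eq:bridge}, so we may take $X_{r_j}$ to be the spectrum of $A_j$.

\emph{First bound.} Decompose $A_j$ orthogonally as $\beta_j\mathrm{Id}+A_j^\circ$, with $A_j^\circ$ traceless. Given $U$ and all the $A_j^\circ$, the $\beta_j$ are the positions of a scalar Brownian bridge with variance parameter $1/n$, and each $X^i_{r_j}$ equals $\beta_j$ plus a constant. So the density of $(X^{i_1}_{r_1},\ldots,X^{i_k}_{r_k})$ is at most the maximum of the Gaussian density of that bridge. Hence
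\[
  R_k^\theta(\br,\w)\leq n^k\Big(\frac n{2\pi}\Big)^{k/2}(t-s)^{1/2}\prod_{j=0}^k(r_{j+1}-r_j)^{-1/2}.
\]
Since $\int R_k^\theta(\br,\w)\,\rd\w=n^k$, Dirichlet's integral gives
\begin{align*}
  \|R_k^\theta\|_{5/2}^{5/2}
  &\leq C^k(t-s)^{3/4}\int_{s<r_1<\cdots<r_k<t}\ \prod_{j=0}^k(r_{j+1}-r_j)^{-3/4}\,\rd\br\\
  &=C^k(t-s)^{k/4}\,\frac{\Gamma(1/4)^{k+1}}{\Gamma((k+1)/4)}.
\end{align*}

\emph{Second bound.} Put $\eta=|\theta-\theta'|^{1/3}$. As $\|R_k^\theta\|_1\leq(nL)^k$, we may assume $0<\eta\leq1$, so that $|\theta-\theta'|\leq\eta$. The points $\br\in[0,L]^k$ with a coordinate within $2\eta$ of $s$ or $t$ form a set of measure at most $8kL^{k-1}\eta$. They contribute at most $C^k\eta$ to the norm.

For any other $\br$, either both kernels vanish, or the first and last time increments in \eqref{eq:pi} are at least $\eta$ along the whole segment from $\theta$ to $\theta'$. Consider the latter case. The parameter enters \eqref{eq:pi} only through the factors $j=0$ and $j=k$ and the denominator. Since
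\[
  \partial_h\log g_h(A)=\frac{|A|^2}{2h^2}-\frac{n^2}{2h},\qquad\nabla_A\log g_h(A)=-\frac Ah,
\]
we have, along the segment,
\[
  |\nabla_\theta\pi_\theta|\leq C\eta^{-2}\big(1+|A_1|^2+|A_k|^2\big)\pi_\theta.
\]
By the bridge description, $|A_j|^2$ has mean at most $L^2+n^2L$ under $\pi_\theta$. Integrating along the segment gives $\|\pi_\theta-\pi_{\theta'}\|_1\leq C\eta^{-2}|\theta-\theta'|=C\eta$. Passing from matrices to their eigenvalues cannot increase total variation distance, so
\[
  \int_{\R^k}|R_k^\theta(\br,\w)-R_k^{\theta'}(\br,\w)|\,\rd\w\leq Cn^k\eta.
\]
Integration over $\br$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
\emph{Continuity.} For $p\geq2$, Gaussian hypercontractivity \cite[Theorem 5.10]{Ja97} and H\"older's inequality give
\[
  \|I_k(f)\|_{L^p(\mathbb{P})}\leq(p-1)^{k/2}\|f\|_2\leq(p-1)^{k/2}\|f\|_1^{1/6}\|f\|_{5/2}^{5/6}.
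\]
By Lemma \ref{lem:kernel} it follows that, for $\theta,\theta'\in\Theta$,
\[
  \|N(\theta)-N(\theta')\|_{L^p(\mathbb{P})}\leq|\theta-\theta'|^{1/18}\sum_{k\geq1}\frac{C^k(p-1)^{k/2}}{\Gamma((k+1)/4)^{1/3}}.
\]
The sum is finite for every $p$ and $L$. By Kolmogorov's criterion, $N$ has a continuous version on $\{0\leq s\leq t\}\times\R^n\times\R^n$, equal to $1$ when $s=t$.

\emph{Non-negativity.} We condition on finitely many coordinates of the noise, a device familiar from Gaussian multiplicative chaos, see \cite{Be17} and, for polymers, \cite{QRV22}. Fix $\theta$ with $s<t$, and an orthonormal basis $(e_j)$ of $L^2([s,t]\times\R)$ consisting of bounded Borel functions. Put
\[
  \xi_j=I_1(e_j),\qquad
  \alpha_j=\sum_{i=1}^n\int_s^te_j(r,X_r^i)\,\rd r,\qquad
  N_m=\E^X\Big[\prod_{j\leq m}e^{\alpha_j\xi_j-\alpha_j^2/2}\Big],
\]
where $\E^X$ averages over the bridges only. Each $\alpha_j$ is bounded, so $N_m\in L^2(\mathbb{P})$. For $\phi=\sum_{j\leq m}\lambda_je_j$, the exponential $\mathcal E=\prod_{j\leq m}e^{\lambda_j\xi_j-\lambda_j^2/2}$ has chaos expansion $1+\sum_kI_k(\phi^{\otimes k})$. The It\^o isometry and the definition of $R_k^\theta$ give
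\[
  \E[N(\theta)\mathcal E]=1+\sum_{k\geq1}\langle R_k^\theta,\phi^{\otimes k}\rangle
  =\E^X\Big[\prod_{j\leq m}e^{\lambda_j\alpha_j}\Big]=\E[N_m\mathcal E].
\]
These exponentials span a dense subspace of $L^2(\sigma(\xi_1,\ldots,\xi_m))$. Therefore $\E[N(\theta)\mid\xi_1,\ldots,\xi_m]=N_m\geq0$, and martingale convergence gives $N(\theta)\geq0$ almost surely.

\emph{Strict positivity.} Work on an event of probability one on which $N$ is continuous and non-negative everywhere, and on which \eqref{eq:flow} holds for all rational parameters. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
  M_n(s,t,\x,\y)\geq\frac1{n!}\int_{|\z|\leq L}M_n(s,r,\x,\z)M_n(r,t,\z,\y)\Delta(\z)^2\,\rd\z
\end{equation}
for all $0\leq s<r<t$ and all $\x,\y$. Since $N$ is uniformly continuous on $\Theta$ and equals $1$ when $s=t$, there is a random $h>0$ such that $M_n>0$ on $\Theta\cap\{0<t-s\leq h\}$. Taking $r=(s+t)/2$ in \eqref{eq:fatou} shows that the same holds with $2h$ in place of $h$. After finitely many doublings, $M_n>0$ on $\Theta\cap\{s<t\}$. As $L$ was arbitrary, the theorem is proved.
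\end{proof}

\end{document}
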